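\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Faber-Krahn for mixed operators via second moments]
{A short proof of the quantitative Faber-Krahn inequality
for mixed local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biagi, Dipierro, Valdinoci and Vecchi proved that a smooth, uniformly convex
set which nearly minimizes the first Dirichlet eigenvalue of
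$-\Delta+(-\Delta)^s$, with $s<1/2$, lies between two balls of nearly equal
volume. We give a short proof, based on the second moment of the
eigenfunction. It uses neither elliptic regularity nor a quantitative
isoperimetric inequality, and it applies to all convex sets and all
$s\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Faber and Krahn~\cite{Faber,Krahn}, which settled a conjecture
of Lord Rayleigh, says that no set has a lower first Dirichlet eigenvalue than
the ball of the same volume. Its stability was first studied by
Melas~\cite{Melas} and by Hansen and Nadirashvili~\cite{HN}, who applied
strengthened isoperimetric inequalities to the level sets of the eigenfunction.
The optimal estimate for the Fraenkel asymmetry is due to Brasco, De~Philippis
and Velichkov~\cite{BDV}, and a direct proof was found by Guerra, Machado and
Ramos~\cite{GMR}.

For the fractional Laplacian, stability was proved by Brasco, Cinti and
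Vita~\cite{BCV}, and in sharp form by Goldman, Novaga and Ruffini~\cite{GNR}.
Chen, Chen and Hua~\cite{CCH} and Banerjee and Pramanik~\cite{BP} treat further
nonlocal operators by bounding from below the loss of fractional energy under
rearrangement. These works rest on local or nonlocal quantitative isoperimetric
inequalities and, except for~\cite{BP}, on an extension to a half-space.
\medskip

This note concerns the operator
$$\LL:=-\Delta+(-\Delta)^s,\qquad s\in(0,1),$$
and its first Dirichlet eigenvalue $\lambda_\LL(\Omega)$, defined in
Section~\ref{sec:prelim}. We give new proofs of the two main results of Biagi,
Dipierro, Valdinoci and Vecchi~\cite{BDVV}. The first one identifies the
optimal sets.

\begin{theorem}[Faber-Krahn inequality]\label{thm:FK}
Let $\Omega\subset\R^n$ be bounded and open, and let $B$ be a ball with
$|B|=|\Omega|$. Then $\lambda_\LL(\Omega)\ge\lambda_\LL(B)$. In case of
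equality, $\Omega$ differs from a ball by a null set, and it is a ball if it is
of class~$C^1$.
\end{theorem}

The second one, which is our real objective, describes the almost optimal
convex sets.

\begin{theorem}[Quantitative Faber-Krahn inequality]\label{thm:main}
Let $n\ge2$, $s\in(0,1)$ and $m>0$. There exist $\eps_0\in(0,1)$ and $C>0$,
depending only on $n$, $s$ and $m$, such that the following holds. Let
$\Omega\subset\R^n$ be bounded, open and convex, let $B$ be a ball with
$|B|=|\Omega|=m$, and assume that
\begin{equation}\label{eq:hyp}
\lambda_\LL(\Omega)\le(1+\eps)\,\lambda_\LL(B)
\end{equation}
with $0<\eps<\eps_0$. Then there are concentric balls
$B^{(1)}\subseteq\Omega\subseteq B^{(2)}$ satisfying
\begin{equation}\label{eq:goal}
|B^{(1)}|\ge\big(1-C\eps^{\frac1{n+2}}\big)|\Omega|
\qquad\text{and}\qquad
|\Omega|\ge\big(1-C\eps^{\frac1{3n}}\big)|B^{(2)}|.
\end{equation}
\end{theorem}

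In \cite[Theorem~1.2]{BDVV} it is assumed in addition that $s<1/2$ and that
$\Omega$ is uniformly convex and of class $C^3$. The constants there may depend
on $\Omega$, and the exponents are $\frac1{2n}$ and $\frac1{n(n+1)}$. Since
$$n+2\le 2n\qquad\text{and}\qquad 3n\le n(n+1)\qquad\text{for $n\ge2$},$$
Theorem~\ref{thm:main} contains that result, and it improves both exponents
when $n\ge3$. For $n=1$ a bounded open convex set is a ball, so there is
nothing to prove.
\medskip

The proof in~\cite{BDVV} draws stability from the local part of the energy,
through the coarea formula and a Bonnesen-type inequality. For this the low
superlevel sets of the eigenfunction must be convex, which is shown by means of
an $L^\infty$ bound, $C^{2,\alpha}$ regularity up to the boundary, a Hopf lemma
and a curvature computation.

Here stability comes from the nonlocal part, which~\cite{BDVV} exploits in the
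equality case by way of~\cite{FS}. The kernel $|z|^{-n-2s}$ stays radially
decreasing if a small parabolic cap is subtracted from it, and the energy of
the cap is essentially a second moment. This device is due to Yan and
Yao~\cite{YY}, who used it for interaction energies. Our contribution is to
combine it with the truncation argument of \cite{Melas,HN,BDVV}, and so to
obtain the estimate
$$h^2\,|B_{R-h}\setminus\Omega|\le C\eps\qquad\text{for all $h\in(0,R)$},$$
where $R$ is the radius of $B$ and the origin is the barycenter of the
eigenfunction. Both theorems follow from it in a few lines. The level sets
enter only as measurable sets, so none of the tools in the previous paragraph
is needed, and neither is the eigenvalue equation. Beyond basic facts on
Sobolev spaces, we use only the classical inequalities of P\'olya-Szeg\H{o} and
Riesz, without remainder terms or equality cases.
\medskip

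Section~\ref{sec:prelim} fixes the notation and states these two inequalities.
The estimate displayed above is proved in Section~\ref{sec:eig}, and the two
theorems are deduced in Section~\ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:prelim}

We write $B_r:=\{x\in\R^n:|x|<r\}$ and $\|\cdot\|_p$ for the norm of
$L^p(\R^n)$. For a kernel $K\ge0$ we set
$$E_K(u):=\iint_{\R^{2n}}K(x-y)\,|u(x)-u(y)|^2\,dx\,dy,$$
and we denote this quantity by $[u]_s^2$ when $K(z)=|z|^{-n-2s}$. The energy
$$\DD(u):=\|\nabla u\|_2^2+[u]_s^2$$
is finite on $H^1(\R^n)$. As in~\cite{BDVV}, for a nonempty bounded open set
$\Omega$ we let $\XX(\Omega)$ be the space of those $u\in H^1(\R^n)$ that
vanish a.e.\ outside $\Omega$, and
$$\lambda_\LL(\Omega):=\inf\big\{\DD(u):\ u\in\XX(\Omega),\ \|u\|_2=1\big\}.$$
(A positive normalizing factor in front of $[u]_s^2$ would only change the
constants below.) By Rellich's theorem and lower semicontinuity the infimum is
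attained, and hence positive. Since $\DD(|u|)\le\DD(u)$, there is a nonnegative
minimizer, which we call a \emph{principal eigenfunction}.

The eigenvalue is invariant under translations. As for dilations, if
$0\le r\le R$, then
\begin{equation}\label{eq:scaling}
\lambda_\LL(B_R)\,\|v\|_2^2\le(r/R)^{2s}\,\DD(v)
\qquad\text{for all $v\in\XX(B_r)$},
\end{equation}
with the convention $\XX(B_0)=\{0\}$. Indeed, for $r>0$ the function $v(rx/R)$
lies in $\XX(B_R)$, and this dilation multiplies the two terms of the Rayleigh
quotient by $(r/R)^2$ and $(r/R)^{2s}$ respectively.
\medskip

For $0\le u\in L^2(\R^n)$, the Schwarz symmetrization $u^*\ge0$ is the function
such that, for each $t>0$, the set $\{u^*>t\}$ is the open ball centered at the
origin with the same measure as $\{u>t\}$. It has the same $L^p$ norms as $u$.
The two classical results that we use are the following.
\begin{itemize}
\item \emph{P\'olya-Szeg\H{o} inequality} \cite[Lemma~7.17]{LL}. If
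$0\le u\in H^1(\R^n)$, then $u^*\in H^1(\R^n)$ and
$\|\nabla u^*\|_2\le\|\nabla u\|_2$.
\item \emph{Riesz inequality} \cite[Theorem~3.7]{LL}. If
$0\le K\in L^1(\R^n)$ is radial and nonincreasing and $0\le u\in L^2(\R^n)$,
then $\iint K(x-y)u(x)u(y)\,dx\,dy$ does not decrease when $u$ is replaced
by~$u^*$.
\end{itemize}
For integrable $K$, expanding the square gives
\begin{equation}\label{eq:expand}
E_K(u)=2\|K\|_1\|u\|_2^2-2\iint_{\R^{2n}}K(x-y)\,u(x)\,u(y)\,dx\,dy.
\end{equation}
The Riesz inequality therefore yields the well-known fact (see~\cite{AL}) that
\begin{equation}\label{eq:EK}
E_K(u^*)\le E_K(u)\qquad\text{for every radial nonincreasing $K\ge0$}.
\end{equation}
If $K$ is not integrable, one argues with $\min\{K,j\}\one_{B_j}$ and lets
$j\to\infty$ by monotone convergence.

\section{The principal eigenfunction of an almost optimal set}\label{sec:eig}

In this section $\Omega$ is any nonempty bounded open set satisfying
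\eqref{eq:hyp} for some $\eps\ge0$, with $B=B_R$ and $|B_R|=|\Omega|$. We fix a
number
$$d\ge\max\{\diam\Omega,\,2R\}$$
and a principal eigenfunction $u$ of $\Omega$, and we put
$\lambda:=\lambda_\LL(B_R)$ and $M:=\|u\|_1$. After a translation of $\Omega$,
we may and do assume that
\begin{equation}\label{eq:bary}
\int_{\R^n}x\,u(x)\,dx=0.
\end{equation}
The P\'olya-Szeg\H{o} inequality and \eqref{eq:EK} show that $u^*\in\XX(B_R)$
and
\begin{equation}\label{eq:chain}
\lambda\le\DD(u^*)\le\DD(u)=\lambda_\LL(\Omega)\le(1+\eps)\lambda.
\end{equation}

We first compare the second moments of $u$ and $u^*$, adapting the argument of
\cite[Lemma~2.1]{YY} to the seminorm $[\,\cdot\,]_s$.

\begin{lemma}\label{lem:moment}
With $\kappa:=\frac{n+2s}{2}\,d^{-n-2s-2}$, we have
$$4\kappa M\int_{\R^n}|x|^2\,(u-u^*)\,dx\le\lambda\eps.$$
\end{lemma}

\begin{proof}
Split the kernel as
$$|z|^{-n-2s}=J(z)+K(z),\qquad J(z):=\kappa\,(d^2-|z|^2)_+.$$
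The function $K$ is continuous away from the origin and equals $|z|^{-n-2s}$
for $|z|\ge d$. For $0<|z|<d$ its radial derivative is
$$(n+2s)\,|z|\,\big(d^{-n-2s-2}-|z|^{-n-2s-2}\big)<0.$$
Thus $K$ is positive and radially decreasing. By \eqref{eq:EK}, the
P\'olya-Szeg\H{o} inequality and \eqref{eq:chain},
$$E_J(u)-E_J(u^*)\le\DD(u)-\DD(u^*)\le\lambda\eps.$$
Now let $w$ be either $u$ or $u^*$. Then $w$ has integral $M$ and barycenter
$0$, and it vanishes a.e.\ outside a set of diameter at most $d$. Hence
\begin{align*}
\iint_{\R^{2n}}J(x-y)\,w(x)\,w(y)\,dx\,dy
&=\kappa\iint_{\R^{2n}}\big(d^2-|x-y|^2\big)\,w(x)\,w(y)\,dx\,dy\\
&=\kappa d^2M^2-2\kappa M\int_{\R^n}|x|^2\,w\,dx.
\end{align*}
Inserting this in \eqref{eq:expand}, we find that
$E_J(u)-E_J(u^*)=4\kappa M\int|x|^2(u-u^*)\,dx$.
\end{proof}

For $t>0$, define $r(t)\in[0,R]$ by $\{u^*>t\}=B_{r(t)}$. The next lemma says
that $r(t)$ is close to $R$ at low levels. It is a version of the truncation
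argument of~\cite{Melas,HN}; compare \cite[Lemma~4.1]{BDVV}.

\begin{lemma}\label{lem:radius}
For every $t>0$ we have $R-r(t)\le\dfrac Rs\,(2Mt+\eps)$.
\end{lemma}

\begin{proof}
The function $v:=(u^*-t)_+$ belongs to $\XX(B_{r(t)})$ and satisfies
$v^2\ge(u^*)^2-2tu^*$ pointwise. Truncation is $1$-Lipschitz, so
$\DD(v)\le\DD(u^*)\le(1+\eps)\lambda$. With $\rho:=r(t)/R\in[0,1]$, inequality
\eqref{eq:scaling} and the concavity of $\rho\mapsto\rho^s$ give
\[
1-2Mt\le\|v\|_2^2\le(1+\eps)\rho^{2s}\le\rho^s+\eps\le1-s(1-\rho)+\eps.
\qedhere
\]
\end{proof}

The two lemmas combine into our main estimate. The mass $M$ cancels in the
process, so no bound on it is required.

\begin{proposition}\label{prop:key}
There is $C>0$, depending only on $n$, $s$, $R$ and $d$, such that
\begin{equation}\label{eq:key}
h^2\,|B_{R-h}\setminus\Omega|\le C\eps\qquad\text{for all $h\in(0,R)$}.
\end{equation}
\end{proposition}

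\begin{proof}
The left-hand side is at most $hR|B_R|$, so we may assume that
$\eps\le sh/(4R)$. By the layer cake formula, and because $\{u>t\}$ and
$B_{r(t)}$ have the same measure,
\begin{equation}\label{eq:layer}
\int_{\R^n}|x|^2(u-u^*)\,dx=\int_0^\infty\!\!\int_{\R^n}
\big(|x|^2-r(t)^2\big)\big(\one_{\{u>t\}}-\one_{B_{r(t)}}\big)\,dx\,dt.
\end{equation}
As in the bathtub principle, the integrand on the right is nonnegative: both
factors are $\le0$ in $B_{r(t)}$ and $\ge0$ outside.

Let $0<t<T:=sh/(8RM)$. Lemma~\ref{lem:radius} gives $r(t)\ge R-h/2$. Hence, at
a.e.\ $x\in B_{R-h}\setminus\Omega$, the integrand equals
$$r(t)^2-|x|^2\ge r(t)\,\big(r(t)-|x|\big)\ge\frac R2\cdot\frac h2.$$
Keeping only these $t$ and $x$ in \eqref{eq:layer} and using
Lemma~\ref{lem:moment}, we obtain
\[
\lambda\eps\ge4\kappa M\cdot T\cdot\frac{Rh}4\,|B_{R-h}\setminus\Omega|
=\frac{\kappa s}8\,h^2\,|B_{R-h}\setminus\Omega|.\qedhere
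\]
\end{proof}

\section{Convex sets and proofs of Theorems~\ref{thm:FK}
and~\ref{thm:main}}\label{sec:proofs}

The first theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Every $\Omega$ satisfies \eqref{eq:hyp} for some $\eps\ge0$, so the inequality
is part of \eqref{eq:chain}. In case of equality we can take $\eps=0$ in
\eqref{eq:key}. Letting $h\to0$ we get, after a translation,
$|\Omega\setminus B_R|=|B_R\setminus\Omega|=0$. Two open sets that differ by a
null set have the same closure, and an open set of class $C^1$ is the interior
of its closure. For such a set, therefore, $\Omega=B_R$.
\end{proof}

To make the constant in \eqref{eq:key} independent of the shape of a convex
set, we need a diameter bound of a familiar kind.

\begin{lemma}\label{lem:diam}
If $\Omega\subset\R^n$ is nonempty, bounded, open and convex, then
$$\diam\Omega\le n^n\,|\Omega|\,\lambda_\LL(\Omega)^{\frac{n-1}2}.$$
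\end{lemma}

\begin{proof}
Let $u$ be a principal eigenfunction and $\ell:=\lambda_\LL(\Omega)^{-1/2}$. If
$|z|=\ell$, then
$$\|u(\cdot+z)-u\|_2^2\le\ell^2\,\|\nabla u\|_2^2\le1.$$
The left-hand side would equal $2$ if $\Omega-z$ and $\Omega$ were disjoint.
So they meet, and $\Omega$ contains a segment of length $\ell$ in every
direction.

Given a segment $S_1\subset\Omega$ of length $L$, choose segments
$S_2,\dots,S_n\subset\Omega$ of length $\ell$ so that the $n$ directions are
mutually orthogonal. By convexity, $\Omega$ contains the box
$\frac1n(S_1+\dots+S_n)$. Thus $n^{-n}L\,\ell^{n-1}\le|\Omega|$, and we take
the supremum over~$S_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eps<1$ and $|B_R|=m$. By \eqref{eq:hyp} and Lemma~\ref{lem:diam}, the
results of Section~\ref{sec:eig} apply with
$$d:=\max\Big\{n^n\,m\,\big(2\lambda_\LL(B_R)\big)^{\frac{n-1}2},\ 2R\Big\}.$$
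We translate $\Omega$ so that \eqref{eq:bary} holds. The constant in
\eqref{eq:key}, like all the constants below, then depends only on $n$, $s$
and~$m$.
\medskip

\textsc{Step I: the inner ball.} Let $q\in B_R\setminus\Omega$ and
$h:=(R-|q|)/2$. The ball $q+B_h$ is contained in $B_{R-h}$. At least half of it
lies outside $\Omega$, because $\Omega$ is on one side of a hyperplane through
$q$. By \eqref{eq:key},
$$\tfrac12\,|B_1|\,h^{n+2}\le C\eps.$$
Consequently, for a suitable $C_1>0$, every $q\notin\Omega$ satisfies
$$|q|\ge R_1:=\big(1-C_1\eps^{\frac1{n+2}}\big)R.$$
We choose $\eps_0\in(0,1)$ so that $R_1>0$ whenever $\eps<\eps_0$. Then
$B_{R_1}\subseteq\Omega$.
\medskip

\textsc{Step II: the outer ball.} Taking $h:=R\eps^{1/3}$ in \eqref{eq:key}, we
get
$$|\Omega\setminus B_R|=|B_R\setminus\Omega|
\le|B_R\setminus B_{R-h}|+|B_{R-h}\setminus\Omega|\le C\eps^{1/3}.$$
Let $p\in\Omega$ with $|p|>R$, and set $\theta:=(|p|-R)/d$. Since $0\in\Omega$
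by Step~I, we have $|p|\le d$ and so $\theta\in(0,1)$. By convexity, the set
$p+\theta(\Omega-p)$ is contained in $\Omega$. All its points have norm at
least $|p|-\theta d=R$, whence
$$\theta^n\,m\le|\Omega\setminus B_R|\le C\eps^{1/3}.$$
Consequently, for a suitable $C_2>0$, every $p\in\Omega$ satisfies
$$|p|<R_2:=\big(1+C_2\eps^{\frac1{3n}}\big)R.$$

We take $B^{(1)}:=B_{R_1}$ and $B^{(2)}:=B_{R_2}$. By Bernoulli's inequality,
$$\frac{|B^{(1)}|}{|\Omega|}=\Big(\frac{R_1}R\Big)^n\ge1-nC_1\eps^{\frac1{n+2}},
\qquad
\frac{|\Omega|}{|B^{(2)}|}=\Big(\frac{R_2}R\Big)^{-n}\ge1-nC_2\eps^{\frac1{3n}},$$
which is \eqref{eq:goal}.
\end{proof}

\begin{remark}
The exponents in \eqref{eq:goal} are not claimed to be sharp. In Step~I, for
instance, $B_{R-h}\setminus\Omega$ contains a whole cap of $B_{R-h}$ of height
$h$. Its base has radius $\sqrt{h(2R-3h)}\ge\sqrt{Rh/2}$, so its volume is at
least $c\,h^{(n+1)/2}$ with $c=c(n,R)>0$. This replaces $\frac1{n+2}$ by
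$\frac2{n+5}$. We also note that the nonlocal term is essential in
Lemma~\ref{lem:moment}, so the argument does not recover the theorem
of~\cite{Melas} for the Laplacian alone.
\end{remark}

\end{document}
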